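\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ese}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\X{\mathbb X}\def\W{\mathbb W}\def\M{\mathbb M}
\def\cB{\mathcal B}\def\cM{\mathcal M}\def\cR{\mathcal R}\def\cV{\mathcal V}\def\cG{\mathcal G}\def\cK{\mathcal K}
\def\e{\epsilon}\def\1{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\tr}{tr}

\title{It\^o formula for Banach space valued processes\\ with infinite scalar quadratic variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
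\maketitle

\begin{abstract}
The It\^o formula of Di Girolami and Russo applies to a Banach space valued process $\X$ and a functional $F$ when $D^2F$ is continuous with values in a subspace $\chi$ for which $\X$ has a $\chi$-quadratic variation. We improve it in two ways. First, let $\X$ be a $C(K)$-valued Gaussian process whose covariance is Lipschitz in time, such as the window Brownian motion, or let its law be absolutely continuous with respect to that of such a process. We prove a change of variable formula for \emph{every} $F$ of Fr\'echet class $C^{1,2}$, although the scalar quadratic variation may be infinite. The symmetric integral always exists, and the forward integral exists if and only if an explicit regularized trace converges. We identify the largest admissible $\chi$. For the window Brownian motion it contains all signed measures on the square, but not all bilinear forms. The proof rests on a dimension-free estimate for Gaussian Taylor remainders in the supremum norm. Second, for arbitrary processes in a separable Banach space, we replace the boundedness condition of Di Girolami and Russo by a weaker one. This covers windows of It\^o processes when $D^2F$ is measure valued with modulus of continuity $o(1/\log(1/\delta))$. For finite quadratic variation processes this rate is sharp.
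\end{abstract}

\noindent[\textbf{2020 Math Subject Classification}:] 60H05, 60G15, 60H07, 46B28.

\section{Introduction}

This paper is about the It\^o formula for a continuous process $\X=(\X_t)_{t\in[0,T]}$ with values in a separable Banach space $B$, when $\X$ is too irregular for the usual estimate of the Taylor remainder. We use the calculus via regularization of Russo and Vallois \cite{RV}, in the infinite dimensional form due to Di Girolami and Russo \cite{DR}. Processes are extended by constants outside $[0,T]$, and we write
\[
Z^\e_s=\X_{s+\e}-\X_s .
\]

\begin{dfn}
Let $\mathbb Y$ be a continuous $B^*$-valued process. The \textbf{forward integral} $\int_0^t\langle\mathbb Y_s,d^-\X_s\rangle$ and the \textbf{symmetric integral} $\int_0^t\langle\mathbb Y_s,d^\circ\X_s\rangle$ are the limits in probability, as $\e\to0$, of
\[
\frac1\e\int_0^t\langle\mathbb Y_s,Z_s^\e\rangle ds\qquad\text{and}\qquad\frac1{2\e}\int_0^t\langle\mathbb Y_s,\X_{s+\e}-\X_{s-\e}\rangle ds .
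\]
They are said to exist when the limit exists for each $t$ and has a continuous version.
\end{dfn}

\begin{dfn}
Let $0<\tau\le T$. The \textbf{window} of a real continuous process $X$ is the $C([-\tau,0])$-valued process $\X_t(x)=X_{t+x}$, $t\in[0,T]$. The window of a standard Brownian motion $W$ is denoted by $\W$.
\end{dfn}

Let $\cB=(B\hat\otimes_\pi B)^*$ be the space of bounded bilinear forms on $B$. A \textbf{Chi-subspace} is a Banach space $\chi$ continuously embedded in $\cB$. Put
\[
Q^\e_t(\phi)=\frac1\e\int_0^t\phi(Z_s^\e,Z_s^\e)ds,\qquad
S_\e=\frac1\e\int_0^T\sup_{\|\phi\|_\chi\le1}|\phi(Z_s^\e,Z_s^\e)|\,ds .
\]
According to \cite{DR}, $\X$ has a \textbf{$\chi$-quadratic variation} if two conditions hold.
\begin{description}
\item[H1] Every sequence $\e_n\to0$ has a subsequence along which $S_\e$ is a.s. bounded.
\item[H2] There is a $\chi^*$-valued process $[\X]$ of bounded variation such that, for each $\phi\in\chi$, $Q^\e(\phi)\to[\X](\phi)$ uniformly in probability (ucp).
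\end{description}
Their main result, Theorem 5.2 of \cite{DR}, assumes H1 and H2, that $F\in C^{1,2}([0,T]\times B)$, and that $D^2F$ is continuous with values in $\chi$. It states that the forward integral below exists and that
\begin{equation}\label{ito}
F(t,\X_t)=F(0,\X_0)+\int_0^t\partial_tF(s,\X_s)ds+\int_0^t\langle DF(s,\X_s),d^-\X_s\rangle+\frac12\int_0^t\langle D^2F(s,\X_s),d[\X]_s\rangle .
\end{equation}

Condition H1 is a real restriction, already for $\W$. If $\chi$ is $\cB$, or the space $\cM$ of signed measures on $[-\tau,0]^2$, then $S_\e=\e^{-1}\int_0^T\|Z_s^\e\|^2ds$. This approximation of the \emph{scalar quadratic variation} diverges like $\log(1/\e)$, see Proposition 4.7 in \cite{DR}. For that reason the window formulae of \cite{DR,CDR} use small subspaces of $\cM$, built from Dirac masses, square integrable densities and bounded densities on the diagonal.

The subject has developed in several directions. The classical Banach space formulae \cite{MP,Din} concern processes close to semimartingales. Di Girolami, Fabbri and Russo \cite{DFR} relax the assumption on $D^2F$ in certain Hilbert space situations, and the global quadratic variation is studied further in \cite{DG}. Hirai \cite{Hi} proves a pathwise formula for c\`adl\`ag paths in any Banach space. He assumes that the sums of squared norms of the increments are bounded, which is the discrete form of H1 for $\chi=\cB$. Flandoli, Russo and Zanco \cite{FRZ} treat path-dependent functionals when the time derivative and the transport term add up to a continuous function. A similar role is played by the horizontal derivative in functional It\^o calculus \cite{Du,CF}, which is compared with the Banach space approach in \cite{CR}. An anticipating calculus for segment processes is developed in \cite{YM}. To our knowledge, no earlier formula applies to all $C^{1,2}$ functionals of $\W$, or even to all those whose second derivative is a measure.

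Our main result, Theorem \ref{TG}, removes the hypotheses on $\chi$ for a class of Gaussian processes in $B=C(K)$. The class contains $\W$ and the solution of the stochastic wave equation on the line, and the result passes to absolutely continuous laws. For a deterministic form $\phi$, set $\Tr^\e_s(\phi)=\e^{-1}\E\,\phi(Z_s^\e,Z_s^\e)$. We prove that, for \emph{every} $F\in C^{1,2}([0,T]\times B)$,
\begin{equation}\label{ren}
\frac1\e\int_0^t\langle DF(s,\X_s),Z_s^\e\rangle ds+\frac12\int_0^t\Tr_s^\e\big(D^2F(s,\X_s)\big)ds
\ \xrightarrow{\ ucp\ }\ F(t,\X_t)-F(0,\X_0)-\int_0^t\partial_tF(s,\X_s)ds .
\end{equation}
This has the following consequences.
\begin{enumerate}
\item The Stratonovich formula holds for all $C^{1,2}$ functionals.
\item The forward integral exists if and only if the trace term converges.
\item There is a largest subspace $\chi_\X$ satisfying H2, and \eqref{ito} holds as soon as $D^2F$ takes values in it. Neither H1 nor continuity in a stronger norm is needed. For $\W$ we have $\cM\subset\chi_\W\ne\cB$.
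\end{enumerate}
Example \ref{Enochi} gives a functional of $\W$ to which this applies, while the theorem of \cite{DR} applies for no choice of $\chi$.

Our second result, Theorem \ref{TB}, concerns arbitrary processes and spaces, and contains Theorem 5.2 of \cite{DR}. It lets $S_\e$ diverge at a rate balanced by the modulus of continuity of $D^2F$. For windows of It\^o processes it requires the modulus $o(1/\log(1/\delta))$. Example \ref{Esharp} shows that, among finite quadratic variation processes, $o$ cannot be replaced by $O$. We do not settle whether a modulus is needed for general It\^o processes.

The heart of the paper is Theorem \ref{TT}. It bounds a Gaussian Taylor remainder by the largest pointwise covariance, where the usual bound $\|Z\|_\infty^2$ loses a logarithm. Its proof combines three classical tools: Grothendieck's theorem \cite{Pi}, the second moment formula for the Gaussian divergence \cite{Nu}, and Landau's interpolation inequality. To localize we use the bounded locally identical maps of Belitskii and Rayskin \cite{BR}. We also condition on noisy observations, a device familiar from stochastic localization \cite{El}. The reduction to the Taylor remainder and the approximation of integrands by step processes follow \cite{DR}.

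Section \ref{S2} fixes notations. Section \ref{S3} introduces the regularized traces and proves the Taylor estimate. Section \ref{S4} computes the second order terms for window processes. The two It\^o formulae are proved in Section \ref{S5}, and Section \ref{S6} gives applications and counterexamples. Two technical proofs are in the Appendix.

\section{Preliminaries}\label{S2}

Throughout, $K$ is a compact metric space and $C(K)$ carries the supremum norm. The norm of $\phi\in\cB$ is $\|\phi\|=\sup\{|\phi(f,g)|:\|f\|,\|g\|\le1\}$. A function $F$ is of class $C^{1,2}$ if $F$, $\partial_tF$ and the Fr\'echet derivatives $DF$, $D^2F$ exist and are norm continuous on $[0,T]\times B$. A family $(Y_\e)$ is \emph{bounded in probability} if $\lim_{N\to\infty}\limsup_{\e\to0}\P(|Y_\e|>N)=0$.

When $B=C([-\tau,0])$, $\overline\cM$ is the closure of $\cM$ in $\cB$. For a window process, $Z_s^\e(x)=X_{s+x+\e}-X_{s+x}$ if $s\le T-\e$. The times $s>T-\e$ contribute $o(1)$ to the regularized integrals, and we disregard them in explicit calculations.

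We use Grothendieck's theorem in the following form, see Section 2 of \cite{Pi}. There is a universal constant $\kappa\ge1$ such that, for each bounded bilinear form $\phi$ on $C(K)$, some probability measure $\mu$ on $K$ satisfies
\begin{equation}\label{GT}
|\phi(f,g)|\le\kappa\|\phi\|\,\|f\|_{L^2(\mu)}\|g\|_{L^2(\mu)},\qquad f,g\in C(K).
\end{equation}
(The usual statement has two measures; take their average.) For an $N\times N$ matrix $H$, $\|H\|$ is its norm as a bilinear form on $\ell_\infty^N$, and $|H|=\max_{i,j}|H_{ij}|$.

\begin{lem}\label{LG}
\begin{enumerate}
\item If $z$ is a measurable map from a measure space $(E,\nu)$ to $C(K)$, then
\[
\int|\phi(z,z)|\,d\nu\le\kappa\|\phi\|\sup_{x\in K}\int z(x)^2d\nu .
\]
\item For square matrices, $|\tr(HAH'A')|\le\kappa^2\|H\|\,\|H'\|\,|A|\,|A'|$.
\end{enumerate}
\end{lem}
\begin{proof}
Item 1 follows from \eqref{GT} and Fubini's theorem. For item 2, \eqref{GT} gives $H=dPd$ and $H'=d'P'd'$. Here $d,d'$ are diagonal with $\sum d_{ii}^2=\sum d_{ii}'^2=1$, and the Euclidean operator norms of $P,P'$ are at most $\kappa\|H\|$ and $\kappa\|H'\|$. The trace equals $\tr\big(P(dAd')P'(d'A'd)\big)$. The Hilbert--Schmidt norms of $dAd'$ and $d'A'd$ are at most $|A|$ and $|A'|$.
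\end{proof}

For a differentiable function $G$ put $\cR_G(x,z)=G(x+z)-G(x)-\langle DG(x),z\rangle$. Given $F\in C^{1,2}$ and a continuous process $\X$, we set
\begin{gather*}
H_s=D^2F(s,\X_s),\qquad \Phi_t=F(t,\X_t)-F(0,\X_0)-\int_0^t\partial_tF(s,\X_s)ds,\\
I_t^\e=\frac1\e\int_0^t\langle DF(s,\X_s),Z_s^\e\rangle ds,\qquad
R_t^\e=\frac1\e\int_0^t\cR_{F(s,\cdot)}(\X_s,Z_s^\e)ds .
\end{gather*}

\begin{lem}\label{LR}
On every path, $I^\e+R^\e\to\Phi$ uniformly on $[0,T]$.
\end{lem}
\begin{proof}
With $s'=(s+\e)\wedge T$,
\[
I^\e_t+R^\e_t=\frac1\e\int_0^t[F(s',\X_{s'})-F(s,\X_s)]ds-\frac1\e\int_0^t\int_s^{s'}\partial_tF(u,\X_{s'})\,du\,ds .
\]
Both $F$ and $\partial_tF$ are uniformly continuous on the compact set $[0,T]\times\X([0,T])$, and the claim follows.
\end{proof}

\section{Regularized traces and Gaussian Taylor remainders}\label{S3}

In this section $B=C(K)$.

\subsection{Notion and examples of Lipschitz Gaussian processes}

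\begin{dfn}
A continuous centred Gaussian process $\X$ with values in $C(K)$ is \textbf{Lipschitz Gaussian} if there is $L>0$ such that, for all $r,s,t\in[0,T]$,
\begin{description}
\item[L1] $|\E[\X_r(x)(\X_t(y)-\X_s(y))]|\le L|t-s|$ for all $x,y\in K$;
\item[L2] $|\E\,\phi(\X_t,\X_t)-\E\,\phi(\X_s,\X_s)|\le L\|\phi\|\,|t-s|$ for all $\phi\in\cB$.
\end{description}
Its \textbf{regularized trace} is the deterministic linear functional $\Tr_s^\e(\phi)=\e^{-1}\E\,\phi(Z_s^\e,Z_s^\e)$ on $\cB$.
\end{dfn}

Condition L1 and Lemma \ref{LG} give
\begin{equation}\label{b1}
\sup_x\E\,Z_s^\e(x)^2\le2L\e,\qquad|\Tr_s^\e(\phi)|\le2\kappa L\|\phi\| .
\end{equation}
If $\phi$ is symmetric, then $2\phi(\X_s,Z^\e_s)=\phi(\X_{s+\e},\X_{s+\e})-\phi(\X_s,\X_s)-\phi(Z^\e_s,Z^\e_s)$. So L2 gives
\begin{equation}\label{b2}
|\E\,\phi(\X_s,Z_s^\e)|\le(1+\kappa)L\e\|\phi\| .
\end{equation}

\begin{ese}\label{EL}
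Suppose that, for $s<t$, $\X_t$ has the law of $\X_s+U$, where $U$ is centred, independent of $\X_s$, and $\sup_x\E\,U(x)^2\le c(t-s)$. Then L2 holds by Lemma \ref{LG}.
\begin{enumerate}
\item $\W$ is Lipschitz Gaussian. Condition L1 holds because $(u,v)\mapsto u^+\wedge v^+$ is Lipschitz. For L2, take $U(x)=W_{(t+x)\wedge(t-s)}$.
\item Let $K\subset\R$ be a compact interval. Let $\X_t(x)$ be half the mass given by a space-time white noise to the cone $\{(r,y):0\le r\le t,\ |y-x|\le t-r\}$. This is the continuous solution of the stochastic wave equation with zero data \cite{Wa}. The cones increase with $t$ and have area $t^2$, which gives L1. For L2, let $U$ be the contribution of the times $r\le t-s$.
\end{enumerate}
\end{ese}

\subsection{The maximal Chi-subspace}

From now on in this section, $\X$ is Lipschitz Gaussian.

\begin{prop}\label{PLLN}
If $s\mapsto\phi_s\in\cB$ is deterministic and continuous, then
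\[
\E\sup_{t\le T}\Big|\int_0^t\Big(\frac1\e\phi_s(Z_s^\e,Z_s^\e)-\Tr_s^\e(\phi_s)\Big)ds\Big|\longrightarrow0 .
\]
\end{prop}
\begin{proof}
See the Appendix.
\end{proof}

\begin{dfn}
$\chi_\X$ is the space of those $\phi\in\cB$ for which $q_t(\phi)=\lim_{\e\to0}\int_0^t\Tr_s^\e(\phi)ds$ exists for every $t\in[0,T]$. It carries the norm of $\cB$.
\end{dfn}

\begin{prop}\label{Pchi}
\begin{enumerate}
\item $\chi_\X$ is closed in $\cB$, and $q:[0,T]\to\chi_\X^*$ is Lipschitz.
\item For every continuous $\phi:[0,T]\to\chi_\X$, $\int_0^t\Tr_s^\e(\phi_s)ds\to\int_0^t\langle\phi_s,dq_s\rangle$ uniformly in $t$.
\item A Chi-subspace $\chi$ satisfies H2 if and only if $\chi\subset\chi_\X$. In that case $[\X]=q$ on $\chi$.
\end{enumerate}
\end{prop}
\begin{proof}
By \eqref{b1}, the maps $t\mapsto\int_0^t\Tr_s^\e ds\in\cB^*$ are $2\kappa L$-Lipschitz. This gives item 1, and item 2 for step functions. The general case of item 2 follows by uniform approximation. Item 3 follows from items 1 and 2 and Proposition \ref{PLLN} with constant $\phi$.
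\end{proof}

\subsection{The Taylor estimate}

\begin{thm}\label{TT}
There is a universal constant $c_0$ with the following property. Let $(U,Z)$ be a centred Gaussian pair of random elements of $C(K)$, and let $\lambda>0$. Suppose that, for all $x,y\in K$ and all symmetric $\phi\in\cB$,
\begin{equation}\label{hyp}
\E\,Z(x)^2\le\lambda,\qquad|\E[U(x)Z(y)]|\le\lambda,\qquad|\E\,\phi(U,Z)|\le\lambda\|\phi\| .
\end{equation}
Then every $G:C(K)\to\R$ of class $C^2$ satisfies
\[
\big\|G(U+Z)-G(U)-\langle DG(U),Z\rangle\big\|_{L^2(\P)}\le c_0\,\lambda\,\sup_{f\in C(K)}\|D^2G(f)\| .
\]
\end{thm}

\begin{proof}
We may suppose $\|D^2G\|\le1$. The symbol $\lesssim$ hides universal constants.

\emph{Step 1: reduction to finite dimension.} Let $(e_i)_{i\le N}$ be a continuous partition of unity subordinate to balls of radius $1/n$ with centres $x_i$. The function $v\mapsto G(\sum v_ie_i)$ on $\ell_\infty^N$ has Hessian of norm at most $1$. The vectors $(U(x_i))_i$ and $(Z(x_i))_i$ satisfy \eqref{hyp}. Since $\sum f(x_i)e_i\to f$ for every $f\in C(K)$, Fatou's lemma reduces the claim to $C(K)=\ell_\infty^N$. After a mollification and another use of Fatou's lemma, $G$ is smooth and each derivative of order at least two is bounded. This justifies the integrations by parts below.

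Let $H=D^2G$, $\Sigma_{ij}=\E Z_iZ_j$ and $A_{ij}=\E U_iZ_j$. For $\alpha\in[0,1]$ put $U_\alpha=U+\alpha Z$ and $A_\alpha=A+\alpha\Sigma$. By \eqref{hyp} and Lemma \ref{LG}, for every symmetric matrix $P$,
\begin{equation}\label{tr}
|\Sigma|\le\lambda,\qquad|A_\alpha|\le2\lambda,\qquad|\tr(P\Sigma)|+|\tr(PA_\alpha)|\lesssim\lambda\|P\| .
\end{equation}
We write $|w|_\Sigma=(w\cdot\Sigma w)^{1/2}$, so that $|w|_\Sigma\le\sqrt\lambda\,\|w\|_{\ell_1}$. We have
\[
\cR_G(U,Z)=\int_0^1V_\alpha\cdot Z\,d\alpha,\qquad V_\alpha=DG(U_\alpha)-DG(U).
\]
It is therefore enough to fix $\alpha$ and to prove $\|V\cdot Z\|_{L^2}\lesssim\lambda$ for $V=V_\alpha$.

\emph{Step 2: the divergence identity.} On functions of $(u,z)\in\R^{2N}$, consider the commuting operators $\nabla_j=\sum_i(A_{ij}\partial_{u_i}+\Sigma_{ij}\partial_{z_i})$. Gaussian integration by parts reads $\E[Z_jg]=\E[\nabla_jg]$. For a vector field $V$ set $\delta V=V\cdot Z-\sum_j\nabla_jV_j$. Then
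\[
\E[g\,\delta V]=\sum_j\E[V_j\nabla_jg],\qquad\nabla_k\delta V=(\Sigma V)_k+\delta(\nabla_kV).
\]
Apply the first identity with $g=\delta V$, insert the second, and apply the first again. This yields
\begin{equation}\label{div}
\E(\delta V)^2=\E|V|_\Sigma^2+\E\tr(J^2),\qquad J_{jk}=\nabla_kV_j .
\end{equation}
For our field, $J=H(U_\alpha)A_\alpha-H(U)A$. By \eqref{tr}, $|\tr J|\lesssim\lambda$. By item 2 of Lemma \ref{LG}, $|\tr(J^2)|\lesssim\lambda^2$. Since $V\cdot Z=\delta V+\tr J$, it remains to show
\begin{equation}\label{goal}
\E|V|_\Sigma^2\lesssim\lambda^2 .
\end{equation}

\emph{Step 3: smoothing.} For a function $g$ on $\R^N$, write $\bar g(x)=\E g(x+Y)$, where $Y$ is centred Gaussian with covariance $\Sigma$. The difference $w=\bar G-G$ satisfies
\[
w(x)=\frac12\int_0^1\E\tr\big(H(x+\sqrt t\,Y)\Sigma\big)dt .
\]
So $|w|\lesssim\lambda$ everywhere, by \eqref{tr}. Also $\|D^2w\|\le2$. For $\|h\|_\infty\le1$ and $t=\sqrt\lambda$, Taylor's formula gives
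\[
|Dw(x)\cdot h|\le\frac{|w(x+th)-w(x)|}{t}+t\lesssim\sqrt\lambda .
\]
Hence $\|Dw\|_{\ell_1}\lesssim\sqrt\lambda$ and $|Dw|_\Sigma\lesssim\lambda$ everywhere. It therefore suffices to prove \eqref{goal} with $V$ replaced by
\[
\tilde V=D\bar G(U_\alpha)-D\bar G(U)=\int_0^\alpha\bar H(U_\beta)Z\,d\beta .
\]

\emph{Step 4: a self-bounding inequality.} Let $a=\E|\tilde V|_\Sigma^2$, which is finite. We have
\[
a=\int_0^\alpha\E\big[Z\cdot\bar H(U_\beta)\Sigma\tilde V\big]d\beta .
\]
Put $\theta_\beta(x)=\tr(H(x)A_\beta)$ and $\tilde J=\bar H(U_\alpha)A_\alpha-\bar H(U)A$. Integrate by parts in the first factor $Z$, and use the symmetry of the third derivatives of $\bar G$. We get
\[
\E\big[Z\cdot\bar H(U_\beta)\Sigma\tilde V\big]
=\E\big[D\bar\theta_\beta(U_\beta)\cdot\Sigma\tilde V\big]+\E\tr\big(\bar H(U_\beta)\Sigma\tilde J\big).
\]
Since $\|\bar H\|\le1$, the last term is $\lesssim\lambda^2$ in absolute value, by item 2 of Lemma \ref{LG}. For the other term, \eqref{tr} gives $|\theta_\beta|\lesssim\lambda$. So, for deterministic $x$ and $v$, an integration by parts in $Y$ gives
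\[
|D\bar\theta_\beta(x)\cdot\Sigma v|=|\E[\theta_\beta(x+Y)\,v\cdot Y]|\lesssim\lambda|v|_\Sigma .
\]
Thus $a\lesssim\lambda\sqrt a+\lambda^2$, and so $a\lesssim\lambda^2$. This proves \eqref{goal}.
\end{proof}

\subsection{Localization}

Theorem \ref{TT} requires a global bound on the second derivative. The next two lemmas let us apply it near a single path.

\begin{lem}\label{LT}
There is a universal constant $c_1$ with the following property. Let $G\in C^2(C(K))$ satisfy $DG(0)=0$ and $\|D^2G(y)\|\le\delta$ for $\|y\|\le2r$. Then there is $\tilde G\in C^2(C(K))$, equal to $G$ on $\{\|y\|\le r\}$, with $\|D^2\tilde G\|\le c_1\delta$ everywhere.
\end{lem}
\begin{proof}
See the Appendix.
\end{proof}

\begin{lem}\label{LC}
Let $r,\delta>0$. On an extension of the probability space there are a $\sigma$-field $\cG$, a $\cG$-measurable continuous process $\M$, continuous processes $\hat Z^\e$ and a finite random variable $\Lambda$ such that:
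\begin{enumerate}
\item $\P(\sup_s\|\X_s-\M_s\|>r/2)\le\delta$;
\item $\sup_s\|\hat Z_s^\e-Z_s^\e\|\le\Lambda\e$;
\item $(\X-\M,\hat Z^\e)$ is centred Gaussian and independent of $\cG$;
\item for small $\e$ and all $s$, the pair $(\X_s-\M_s,\hat Z_s^\e)$ satisfies \eqref{hyp} with $\lambda=(3+\kappa)L\e$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $(t_k,x_k)$ be a sequence which visits each point of a countable dense subset of $[0,T]\times K$ infinitely often. Let $(g_k)$ be independent standard Gaussian variables, independent of $\X$, and put $\xi_k=\X_{t_k}(x_k)+g_k$. By the law of large numbers, $\X$ is a.s. equal to a measurable function of $(\xi_k)$.

By Fernique's theorem, $\X$ is Bochner integrable in $C([0,T];B)$. By martingale convergence, $\E[\X\mid\xi_1,\dots,\xi_n]\to\X$ a.s. in that space. So item 1 holds with $\cG=\sigma(\xi_1,\dots,\xi_n)$ and $\M=\E[\X\mid\cG]$, for some $n$. Define
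\[
\hat Z_s^\e=Z_s^\e-\sum_{k\le n}g_k\,\E[\X_{t_k}(x_k)Z_s^\e].
\]
By L1 each expectation has norm at most $L\e$. This gives item 2 with $\Lambda=L\sum_{k\le n}|g_k|$.

For $k\le n$ we have $\E[\xi_k\hat Z_s^\e]=0$ and $\E[\xi_k(\X_s-\M_s)]=0$. All variables are jointly Gaussian, so item 3 follows.

Finally, $\hat Z^\e$ is independent of $\M$, and the $g_k$ are independent of $\X$. Hence, for every $\phi\in\cB$,
\[
\E\,\phi(\X_s-\M_s,\hat Z_s^\e)=\E\,\phi(\X_s,\hat Z_s^\e)=\E\,\phi(\X_s,Z_s^\e).
\]
Moreover $\E\hat Z_s^\e(x)^2\le2L\e+nL^2\e^2$. Item 4 follows from L1 and \eqref{b2} when $nL\e\le1$.
\end{proof}

The correction $\hat Z^\e-Z^\e$ is chosen so that conditioning leaves the cross covariance unchanged. This is why $\lambda$ does not depend on $r$ or $\delta$.

\section{Second order terms for window processes}\label{S4}

Here $B=C([-\tau,0])$. For $\mu\in\cM$, let $\mu^\Delta$ be its diagonal part, that is, $\mu^\Delta(E)=\mu\{(x,x):x\in E\}$.

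\begin{lem}\label{LD}
The total variation of $\mu^\Delta$ is at most $2\|\mu\|_\cB$. Hence $\phi\mapsto\phi^\Delta$ extends continuously to $\overline\cM$.
\end{lem}
\begin{proof}
Let $g\in B$ and let $\xi$ be standard Gaussian. Then $e^{-n^2(x-y)^2/2}=\E[\cos(n\xi x)\cos(n\xi y)+\sin(n\xi x)\sin(n\xi y)]$. So $|\int g(x)e^{-n^2(x-y)^2/2}\mu(dx,dy)|\le2\|g\|\,\|\mu\|_\cB$. Let $n\to\infty$.
\end{proof}

\begin{prop}\label{PW}
We have $\overline\cM\subset\chi_\W$, and $q_t(\phi)=\int_0^t\phi^\Delta([-(s\wedge\tau),0])ds$ for $\phi\in\overline\cM$.
\end{prop}
\begin{proof}
For $s<T$, the kernel $\e^{-1}\E[Z_s^\e(x)Z_s^\e(y)]$ takes values in $[0,1]$ and converges pointwise to $\1_{\{x=y\ge-s\}}$. Dominated convergence proves the claim on $\cM$. It extends to $\overline\cM$ by Proposition \ref{Pchi} and Lemma \ref{LD}.
\end{proof}

The next example is in the spirit of Kadison and Singer's observation \cite{KS} that an operator on $L^2$ has no canonical diagonal.

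\begin{prop}\label{PN}
Let $m(\xi)=\cos\log\log(e+|\xi|)$. Extend functions by zero outside $[-\tau,0]$ and set
\[
\phi(f,g)=\frac1{2\pi}\int_\R m(\xi)\hat f(\xi)\overline{\hat g(\xi)}\,d\xi .
\]
Then $\phi\in\cB$, and $\int_0^t\Tr_s^\e(\phi)ds$ has no limit for any $t>0$. In particular $\chi_\W\ne\cB$.
\end{prop}
\begin{proof}
The form $\phi$ is real, symmetric, translation invariant and of norm at most $1$ on $L^2(\R)$. In $L^2([-\tau,0])$ we have $Z_s^\e=\int_0^{s+\e}\1_{J_v}dW_v$, where $J_v=[v-s-\e,v-s)\cap[-\tau,0]$. Therefore
\[
\Tr_s^\e(\phi)=\frac1\e\int_0^{s+\e}\phi(\1_{J_v},\1_{J_v})dv .
\]
The interval $J_v$ has length $\e$ for a set of $v$ of measure $s\wedge\tau+O(\e)$. It is empty for all other $v$, apart from a set of measure at most $2\e$. Hence $\Tr_s^\e(\phi)=(s\wedge\tau)\beta(\e)+O(\e)$, where
\[
\beta(\e)=\frac1\e\phi(\1_{[0,\e]},\1_{[0,\e]})=\int_\R m(\zeta/\e)\frac{1-\cos\zeta}{\pi\zeta^2}d\zeta .
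\]
The weight is a probability density, and $m(\zeta/\e)-m(1/\e)\to0$ for $\zeta\ne0$. So $\beta(\e)-m(1/\e)\to0$, and both $1$ and $-1$ are limit points of $\beta(\e)$.
\end{proof}

We turn to processes that need not be Gaussian. For any Chi-subspace $\chi$ and any $h>0$, define
\begin{equation}\label{V}
\cV_{\e,h}=\sum_{j\ge0,\ jh<T}\ \sup_{jh\le t\le(j+1)h\wedge T}\|Q_t^\e-Q_{jh}^\e\|_{\chi^*}.
\end{equation}
Clearly $\sup_t\|Q_t^\e\|_{\chi^*}\le\cV_{\e,h}\le S_\e$. Covariations of real processes are understood in the sense of \cite{RV,DR}.

\begin{dfn}
A real continuous process $X$ has \textbf{regular quadratic variation} if the following hold.
\begin{description}
\item[R1] $[X]_t=\int_0^t\sigma_u^2du$ with $\sigma$ a.s. bounded, and $[X_{\cdot+x},X_{\cdot+y}]=0$ for distinct $x,y\in[-\tau,0]$.
\item[R2] Almost surely, $\sup_{|u-v|\le\e}|X_u-X_v|=O(\sqrt{\e\log(1/\e)})$.
\item[R3] For some $\gamma\in(0,1)$ and $h=\e^\gamma$, the family $\sup_u\frac1{\e h}\int_u^{u+h}(X_{r+\e}-X_r)^2dr$ is bounded in probability.
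\end{description}
We set $\sigma_u=0$ for $u<0$.
\end{dfn}

\begin{ese}\label{EI}
An It\^o process $X=X_0+\int b\,du+\int\sigma dW$ with bounded progressively measurable $b$ and $\sigma$ has regular quadratic variation. For R1 see Remark 1.3 and Example 4.13 in \cite{DR}. Condition R2 follows from the Dambis--Dubins--Schwarz theorem and L\'evy's modulus of continuity.

In R3 the drift contributes $O(\e)$. For $M=\int\sigma dW$, put
\[
D_r=\e^{-1}\big[(M_{r+\e}-M_r)^2-\langle M\rangle_{r+\e}+\langle M\rangle_r\big].
\]
Then $\E D_r^2\le c$, and $\E D_rD_{r'}=0$ for $|r-r'|\ge\e$. Hence $\E(\int_{jh}^{(j+1)h}D_rdr)^2\le2ch\e$. A union bound gives $\P(\max_j|\int_{jh}^{(j+1)h}D_rdr|>h)=O(\e/h^2)$. Since $\langle M\rangle$ is Lipschitz, R3 holds with $\gamma=1/3$.
\end{ese}

\begin{prop}\label{PR}
Let $X$ have regular quadratic variation, and let $\chi=\overline\cM$ with the norm of $\cB$. Then $S_\e=O(\log(1/\e))$ a.s., $\cV_{\e,\e^\gamma}$ is bounded in probability, and H2 holds with
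\[
[\X]_t(\phi)=\int_0^t\int_{[-\tau,0]}\sigma_{s+x}^2\,\phi^\Delta(dx)\,ds .
\]
\end{prop}
\begin{proof}
The first claim follows from R2. By Lemma \ref{LG}, $\|Q_t^\e-Q_u^\e\|_{\chi^*}\le\kappa\sup_x\e^{-1}\int_u^tZ_s^\e(x)^2ds$. Summing over the blocks and using R3 gives the second claim. By Lemma \ref{LD}, the proposed process $[\X]$ is Lipschitz in $\chi^*$.

Let $d_\e(x,y)=\sup_t|Q_t^\e(\delta_x\otimes\delta_y)-\1_{\{x=y\}}[X]_{(t+x)^+}|$. Real quadratic variations converge ucp whenever they exist (Remark 1.2 in \cite{DR}). So R1 and polarization give $d_\e(x,y)\to0$ in probability for all $x,y$. Moreover $d_\e\le\cV_{\e,\e^\gamma}+[X]_T$.

For $\mu\in\cM$ and every $N$, dominated convergence gives $\E\int(d_\e\wedge N)\,d|\mu|\to0$. Hence $\int d_\e\,d|\mu|\to0$ in probability, which is H2 for $\mu$. It extends to $\overline\cM$ because $\sup_t\|Q_t^\e\|_{\chi^*}$ is bounded in probability.
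\end{proof}

\section{It\^o formulae}\label{S5}

\subsection{Gaussian processes and arbitrary functionals}

\begin{thm}\label{TG}
Let $B=C(K)$. Let $\X$ be Lipschitz Gaussian, or let its law on $C([0,T];B)$ be absolutely continuous with respect to that of a Lipschitz Gaussian process. In the second case, $\Tr^\e$, $\chi_\X$ and $q$ refer to that Gaussian process. Let $F\in C^{1,2}([0,T]\times B)$ be arbitrary.
\begin{enumerate}
\item The convergence \eqref{ren} holds.
\item The symmetric integral exists, and
\[
F(t,\X_t)=F(0,\X_0)+\int_0^t\partial_tF(s,\X_s)ds+\int_0^t\langle DF(s,\X_s),d^\circ\X_s\rangle .
\]
\item The forward integral $\int_0^\cdot\langle DF(s,\X_s),d^-\X_s\rangle$ exists if and only if $\int_0^t\Tr_s^\e(D^2F(s,\X_s))ds$ converges in probability for every $t$.
\item If a.s. $D^2F(s,\X_s)\in\chi_\X$ for all $s$, then the forward integral exists and \eqref{ito} holds with $[\X]=q$.
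\end{enumerate}
\end{thm}

\begin{rem}\label{Rmax}
By Proposition \ref{Pchi}, every Chi-subspace satisfying H2 lies in $\chi_\X$. For these processes, item 4 therefore contains Theorem 5.2 of \cite{DR} for all choices of $\chi$ at once. The space $\chi_\X$ cannot be enlarged: by item 3, the forward integral for $F(x)=\frac12\phi(x,x)$ exists exactly when $\phi\in\chi_\X$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{TG}]
Convergence in probability survives an absolutely continuous change of law. So for items 1 and 2 we may take $\X$ Gaussian. Below, $C$ denotes constants that depend only on $L$ and $T$. By Lemma \ref{LR}, item 1 is equivalent to
\begin{equation}\label{claim}
N_\e:=\sup_{t\le T}\Big|R_t^\e-\frac12\int_0^t\Tr_s^\e(H_s)ds\Big|\longrightarrow0\quad\text{in probability.}
\end{equation}

\emph{Step 1: localization.} Fix $\delta\in(0,1)$. Choose a compact set $\cK\subset B$ that contains $\X([0,T])$ with probability at least $1-\delta$. By continuity and compactness there is $r>0$ such that
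\begin{equation}\label{osc}
\|D^2F(s,y)-D^2F(s,x)\|\le\delta\quad\text{for }s\in[0,T],\ x\in\cK,\ \|y-x\|\le3r .
\end{equation}
In particular $\|D^2F(s,y)\|$ is bounded by some constant $M$ at all these points. Take $\cG$, $\M$, $\hat Z^\e$ and $\Lambda$ from Lemma \ref{LC}.

Let $E_\e$ be the event that, for every $s$, $\X_s\in\cK$ and each of $\X_s-\M_s$, $Z_s^\e$, $\hat Z_s^\e$ has norm at most $r/2$. Then $\liminf_\e\P(E_\e)\ge1-2\delta$. Moreover $E_\e$ is contained in the event
\[
\Gamma=\{\mathrm{dist}(\M_s,\cK)\le r\text{ for all }s\}\in\cG .
\]
Define the $\cG$-measurable objects
\[
\phi_s=D^2F(s,\M_s),\qquad G_s(y)=\cR_{F(s,\cdot)}(\M_s,y)-\tfrac12\phi_s(y,y).
\]
We have $DG_s(0)=0$. On $\Gamma$, \eqref{osc} gives $\|D^2G_s(y)\|\le2\delta$ for $\|y\|\le2r$. Let $\tilde G_s$ be given by Lemma \ref{LT}; its construction is explicit, so it is measurable in all variables. On $E_\e$,
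\begin{equation}\label{split}
\cR_{F(s,\cdot)}(\X_s,\hat Z_s^\e)=\tfrac12\phi_s(\hat Z_s^\e,\hat Z_s^\e)+\cR_{\tilde G_s}(\X_s-\M_s,\hat Z_s^\e).
\end{equation}

\emph{Step 2: the last term of \eqref{split}.} By items 3 and 4 of Lemma \ref{LC}, Theorem \ref{TT} applies conditionally on $\cG$. For small $\e$ it gives
\[
\E\Big[\1_\Gamma\,\frac1\e\int_0^T|\cR_{\tilde G_s}(\X_s-\M_s,\hat Z_s^\e)|\,ds\Big]\le C\delta .
\]
By Markov's inequality, the variable in brackets exceeds $\sqrt\delta$ with probability at most $C\sqrt\delta$.

\emph{Step 3: the quadratic term.} Let $\rho_\e=\sup_s\max(\|Z_s^\e\|,\|\hat Z_s^\e\|)$, which tends to $0$ a.s. For $\psi\in\cB$,
\[
\e^{-1}|\psi(\hat Z_s^\e,\hat Z_s^\e)-\psi(Z_s^\e,Z_s^\e)|\le2\|\psi\|\Lambda\rho_\e .
\]
So, for a deterministic continuous $\psi:[0,T]\to\cB$, Proposition \ref{PLLN} shows that
\[
p_\e(\psi):=\P\Big(\sup_t\Big|\int_0^t\big(\e^{-1}\psi_s(\hat Z_s^\e,\hat Z_s^\e)-\Tr_s^\e(\psi_s)\big)ds\Big|>\delta\Big)\longrightarrow0 .
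\]
Since $\hat Z^\e$ is independent of $\cG$, the same event with $\psi=\phi$ has probability $\E\,p_\e(\phi)$. This tends to $0$ by dominated convergence.

\emph{Step 4: conclusion of item 1.} On $E_\e$, the mean value theorem, \eqref{b1} and \eqref{osc} give
\[
\e^{-1}|\cR_{F(s,\cdot)}(\X_s,Z_s^\e)-\cR_{F(s,\cdot)}(\X_s,\hat Z_s^\e)|\le M\Lambda\rho_\e,\qquad
|\Tr_s^\e(\phi_s-H_s)|\le2\kappa L\delta .
\]
Combining this with \eqref{split} and Steps 2 and 3, we get $\limsup_\e\P(N_\e>C\sqrt\delta)\le C\sqrt\delta$. As $\delta$ is arbitrary, \eqref{claim} follows.

\emph{Item 2.} The reversed process $\X_{T-\cdot}$ is Lipschitz Gaussian, and its trace at time $T-s$ is $\Tr_{s-\e}^\e$. Apply item 1 to it and to $F(T-\cdot,\cdot)$, between the times $T-t$ and $T$. We obtain
\[
\frac1\e\int_0^t\langle DF(s,\X_s),\X_{s-\e}-\X_s\rangle ds+\frac12\int_0^t\Tr_{s-\e}^\e(H_s)ds\ \xrightarrow{\ ucp\ }\ -\Phi_t .
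\]
Subtract this from \eqref{ren} and divide by two. By \eqref{b1} and a change of variable, the two trace integrals differ by at most $C(\e\sup_s\|H_s\|+\sup_s\|H_{s+\e}-H_s\|)$. This tends to $0$, and item 2 follows.

\emph{Items 3 and 4.} The trace integrals are Lipschitz in $t$ with constant $2\kappa L\sup_s\|H_s\|$, so any limit in probability has a continuous version. Item 3 therefore follows from item 1. Item 4 follows from item 1 and from item 2 of Proposition \ref{Pchi}, applied to each path of $H$.
\end{proof}

\subsection{Arbitrary processes in a separable Banach space}

Let $B$ be a separable Banach space, $\X$ a continuous $B$-valued process and $\chi$ a Chi-subspace. Let $F\in C^{1,2}$ be such that $D^2F:[0,T]\times B\to\chi$ is continuous. For $h>0$ put $s_h=h\lfloor s/h\rfloor$ and
\[
\varpi_{\e,h}=\sup_{s\in[0,T],\ \alpha\in[0,1]}\|D^2F(s,\X_s+\alpha Z_s^\e)-D^2F(s_h,\X_{s_h})\|_\chi .
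\]
With $\cV_{\e,h}$ as in \eqref{V}, we replace H1 by the following condition.
\begin{description}
\item[H1$'$] There is a deterministic $h=h(\e)\to0$ such that $\cV_{\e,h}$ is bounded in probability and $\varpi_{\e,h}S_\e\to0$ in probability.
\end{description}

\begin{thm}\label{TB}
Under H1$'$ and H2, the forward integral exists as a ucp limit and \eqref{ito} holds.
\end{thm}

\begin{rem}
H1 implies H1$'$, for every such $F$ and every $h(\e)\to0$. Indeed, H1 forces $S_\e$ to be bounded in probability, and $\cV_{\e,h}\le S_\e$. Moreover $\varpi_{\e,h}\to0$ a.s., because $D^2F$ is uniformly continuous on the product of $[0,T]$ with the closed convex hull of $\X([0,T])$, which is compact. So Theorem \ref{TB} contains Theorem 5.2 of \cite{DR}.
\end{rem}

\begin{proof}[Proof of Theorem \ref{TB}]
Replacing $\chi$ by the closed span of the range of $D^2F$, we may suppose that $\chi$ is separable. Taylor's formula with integral remainder gives
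\[
\sup_t\Big|R_t^\e-\frac12\int_0^t\langle H_{s_h},dQ_s^\e\rangle\Big|\le\frac12\varpi_{\e,h}S_\e .
\]
By Lemma \ref{LR}, it remains to show that $\int_0^\cdot\langle H_{s_h},dQ_s^\e\rangle\to\int_0^\cdot\langle H_s,d[\X]_s\rangle$ ucp.

Fix $\delta>0$. The law of $H$ on $C([0,T];\chi)$ is tight. So there is a process $H^\delta$, whose paths are chosen among finitely many deterministic right continuous step functions, such that $\sup_s\|H_s-H_s^\delta\|_\chi\le\delta$ with probability at least $1-\delta$. On that event, for every $t$,
\[
\Big|\int_0^t\langle H_{s_h}-H_{s_h}^\delta,dQ_s^\e\rangle\Big|\le\delta\,\cV_{\e,h},\qquad
\Big|\int_0^t\langle H_s-H_s^\delta,d[\X]_s\rangle\Big|\le\delta\,\|[\X]\|_{Var([0,T])} .
\]
The first bound holds because the integrand is constant on each block $[jh,(j+1)h)$.

Since $\cV_{\e,h}$ is bounded in probability, it is enough to treat one deterministic step function, equal to $\phi_i$ on $[r_{i-1},r_i)$. Its integral is
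\[
\sum_i\big(Q^\e_{t\wedge r_i'}(\phi_i)-Q^\e_{t\wedge r_{i-1}'}(\phi_i)\big),\qquad r_i'=h\lceil r_i/h\rceil\to r_i .
\]
By H2 and the continuity of $[\X](\phi_i)$, this converges ucp to $\sum_i([\X]_{t\wedge r_i}-[\X]_{t\wedge r_{i-1}})(\phi_i)$, as required.
\end{proof}

\section{Applications to window processes}\label{S6}

In this section $B=C([-\tau,0])$.

\subsection{Brownian motion and delay equations}

\begin{cor}\label{CW}
Let $X_t=\int_0^tb_u\,du+W_t$, where $b$ is progressively measurable and $\int_0^Tb_u^2du<\infty$ a.s. Then Theorem \ref{TG} applies to the window $\X$ of $X$, for every $F\in C^{1,2}([0,T]\times B)$. If $D^2F$ takes values in $\overline\cM$, the forward integral exists and
\begin{align*}
F(t,\X_t)=F(0,\X_0)&+\int_0^t\partial_tF(s,\X_s)ds+\int_0^t\langle DF(s,\X_s),d^-\X_s\rangle\\
&+\frac12\int_0^t\big(D^2F(s,\X_s)\big)^\Delta\big([-(s\wedge\tau),0]\big)ds .
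\end{align*}
On the other hand, let $\phi$ be as in Proposition \ref{PN}. For the quadratic polynomial $F(\eta)=\frac12\phi(\eta,\eta)$, the forward integral does not exist.
\end{cor}
\begin{proof}
The law of $X$ is absolutely continuous with respect to Wiener measure, by Theorem 7.4 in \cite{LS}. Apply Example \ref{EL}, Theorem \ref{TG} and Propositions \ref{PW} and \ref{PN}.
\end{proof}

\begin{rem}
The corollary covers the delay equation $dX_t=b(t,\X_t)dt+dW_t$, $X_0=0$, for instance with bounded measurable $b$. The measures $D^2F(t,\eta)$ may be arbitrary, and their total variations need not be locally bounded. The second order term is the one in the path-dependent equation of Definition 6.10 in \cite{DR}. For these processes, the It\^o expansion behind the Clark--Ocone type Theorem 6.11 of \cite{DR} is thus valid for every solution of that equation.
\end{rem}

\subsection{Finite quadratic variation processes}

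\begin{cor}\label{CI}
Let $X$ have regular quadratic variation; for instance, let $X$ be an It\^o process with bounded coefficients. Let $F\in C^{1,2}$ be such that $D^2F$ takes values in $\overline\cM$. Suppose that, on each compact subset of $[0,T]\times B$, the modulus of continuity of $D^2F$ in the norm of $\cB$ is $o(1/\log(1/\delta))$ as $\delta\to0$. Then the forward integral exists and \eqref{ito} holds, with second order term
\[
\frac12\int_0^t\int_{[-\tau,0]}\sigma_{s+x}^2\,\big(D^2F(s,\X_s)\big)^\Delta(dx)\,ds .
\]
\end{cor}
\begin{proof}
Take $\chi=\overline\cM$ and $h=\e^\gamma$. For a fixed path, the points compared in $\varpi_{\e,h}$ lie in one compact set. By R2 they are at distance at most $\e^{\gamma/3}$ for small $\e$. So $\varpi_{\e,h}=o(1/\log(1/\e))$ a.s. Proposition \ref{PR} now gives H1$'$ and H2, and Theorem \ref{TB} applies.
\end{proof}

\subsection{Two examples about the hypotheses}

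Fix a smooth probability density $\rho$ with compact support in $(0,1)$. Given $a_k>0$ with $\sum a_k<\infty$, $\ell_k\in(0,1)$ and $u_k\in\R$, define
\begin{equation}\label{F}
F(t,\eta)=\sum_kF_k(t,\eta),\qquad
F_k(t,\eta)=a_k\int_{-\tau}^0\rho\Big(\frac{x+t-u_k}{\ell_k}\Big)\Big(1-\cos\frac{\eta(x)}{\sqrt{\ell_k}}\Big)dx .
\end{equation}
Each $F_k$ is smooth, and $|F_k|$, $|\partial_tF_k|$ and $\|DF_k\|$ are $O(a_k)$ uniformly. Its second derivative is the measure
\[
D^2F_k(t,\eta)=\frac{a_k}{\ell_k}\,\rho\Big(\frac{x+t-u_k}{\ell_k}\Big)\cos\Big(\frac{\eta(x)}{\sqrt{\ell_k}}\Big)\delta_x(dy)\,dx .
\]
This measure has total variation at most $a_k$, and it is Lipschitz in $(t,\eta)$ with constant $O(a_k/\ell_k)$. So $F\in C^{1,2}$, and $D^2F$ takes values in $\cM$.

\begin{ese}\label{Enochi}
Take $a_k=k^{-2}$, $\ell_k=e^{-k^3}$ and $u_k=0$. Corollary \ref{CW} gives the It\^o formula for $F(t,\W_t)$. We show that H1 fails for $\W$ and \emph{every} Chi-subspace $\chi$ into which $D^2F$ is continuous.

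For such a $\chi$, $M=\sup_t\|D^2F(t,0)\|_\chi$ is finite. Let $\e=\ell_k$, $N=\lfloor\tau/(4\e)\rfloor$ and $s\in[\tau/2,3\tau/4]$, with $k$ large. All the forms $D^2F_j(t,0)$ are non-negative. So Jensen's inequality gives, for $1\le i\le N$,
\[
D^2F(2i\e,0)(Z_s^\e,Z_s^\e)\ge k^{-2}\zeta_i^2,\qquad\zeta_i=\int_0^1\rho(v)Z_s^\e(-2i\e+\e v)\,dv .
\]
The $\zeta_i$ are independent centred Gaussian variables of variance $c\e$, where $c>0$ depends only on $\rho$. Hence $\max_i\zeta_i^2\ge c\e\log N$, with a probability that does not depend on $s$ and tends to $1$. By Fubini's theorem, with probability tending to $1$ this holds for at least half of the times $s$. Then
\[
S_{\ell_k}\ge\frac{c\tau\log N}{8Mk^2},
\]
and the right-hand side tends to infinity because $\log N\sim k^3$.
\end{ese}

\begin{ese}\label{Esharp}
We show that $o(1/\log(1/\delta))$ cannot be replaced by $O(1/\log(1/\delta))$ in Corollary \ref{CI}. In particular, in H1$'$ it is not enough for $\varpi_{\e,h}S_\e$ to be bounded.

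Let $\tau=T=1$. For $k\ge3$ put $\e_k=\exp(-2^k)$, $a_k=u_k=2^{-k}$, $\ell_k=2^k\e_k$ and $J_k=[u_k,u_k+\ell_k]$. Note that $\e_{k+1}=\e_k^2$ and $\ell_k+\e_k<2^{-k-1}$. Consider the deterministic continuous path
\[
X=\sum_{k\ge3}Y_k,\qquad Y_k(u)=\sqrt{\ell_k}\,\sin\Big(\frac{\pi(u-u_k)}{\e_k}\Big)\1_{J_k}(u).
\]
The increment $Y_k(\cdot+\e)-Y_k$ is bounded by $\pi\sqrt{\ell_k}\min(1,\e/\e_k)$, and it vanishes outside a set of measure $2\ell_k$. Summing over $k$, we get
\[
\|X_{\cdot+\e}-X\|_\infty=O\big(\sqrt{\e\log(1/\e)}\big),\qquad\|X_{\cdot+\e}-X\|_{L^2}=O(\e\log(1/\e)).
\]
So $X$ has regular quadratic variation, with $\sigma=0$ and $\gamma=1/2$.

Let $F$ be given by \eqref{F}. The modulus of continuity of $D^2F$ is at most a constant times $\sum_k2^{-k}\min(1,\delta/\ell_k)$. Splitting the sum according to whether $\e_k\le\sqrt\delta$, we see that it is $O(1/\log(1/\delta))$. Since $\sigma=0$, formula \eqref{ito} and Lemma \ref{LR} would imply $R_t^\e\to0$ for every $t$.

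Take $\e=\e_k$ and $s\in[1/2,3/4]$, and let $r_j=\cR_{F_j(s,\cdot)}(\X_s,Z_s^\e)$. We have $|r_j|\le\frac12a_j\sup_{u\in J_j}(X_{u+\e}-X_u)^2$.
\begin{itemize}
\item For $j<k$, the set $J_j+[0,\e]$ meets no other $J_i$. So $|r_j|\le\frac{\pi^2}2\e_k^2/\e_j\le\frac{\pi^2}2\e_k\e_{k-1}$.
\item For $j>k$, the set $J_j+[0,\e]$ lies to the left of $u_k$. So $|r_j|\le2a_j\ell_{k+1}$.
\end{itemize}
Thus $\sum_{j\ne k}|r_j|=o(\e_k)$. For $j=k$ large, $X_{u+\e}=-X_u$ whenever $\rho((u-u_k)/\ell_k)\ne0$. Since $\cos\ge1/2$ on $[-1,1]$,
\[
r_k\ge a_k\int\rho\Big(\frac{u-u_k}{\ell_k}\Big)\sin^2\Big(\frac{\pi(u-u_k)}{\e_k}\Big)du=\Big(\frac12+o(1)\Big)\e_k .
\]
Therefore $\liminf_k(R_{3/4}^{\e_k}-R_{1/2}^{\e_k})\ge1/8$, and \eqref{ito} fails. So the absence of any modulus in Corollary \ref{CW} cannot be deduced from the path properties R1--R3.
\end{ese}

\appendix
\section{Appendix: proofs of two technical results}

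\begin{proof}[Proof of Proposition \ref{PLLN}]
Put $D_s(\phi)=\e^{-1}\phi(Z_s^\e,Z_s^\e)-\Tr_s^\e(\phi)$. By Lemma \ref{LG} and \eqref{b1}, $\E|D_s(\phi)|\le4\kappa L\|\phi\|$. Approximating $(\phi_s)$ uniformly by step functions, we may therefore suppose that $\phi$ is constant. We may also suppose that it is symmetric.

By \eqref{GT}, $\phi(f,g)=\langle Pf,g\rangle_{L^2(\mu)}$ for a self-adjoint operator $P$ of norm at most $\kappa\|\phi\|$. Let $C$ be the operator on $L^2(\mu)$ with kernel $c_\e(s,s';x,y)=\E[Z_s^\e(x)Z_{s'}^\e(y)]$. Wick's formula gives
\[
|\E[D_sD_{s'}]|=\frac2{\e^2}|\tr(PCPC^*)|\le2\kappa^2\|\phi\|^2\iint\frac{c_\e(s,s';x,y)^2}{\e^2}\mu(dx)\mu(dy).
\]
By L1, $|c_\e|\le2L\e$. Fix $x$ and $y$. Then $c_\e$ is the rectangular increment of the Lipschitz function $(s,s')\mapsto\E[\X_s(x)\X_{s'}(y)]$. It is $o(\e)$ at every point of differentiability of that function, hence for almost all $(s,s')$ by Rademacher's theorem. Dominated convergence gives $\int_0^tD_sds\to0$ in $L^2(\P)$ for each $t$.

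The same bound shows that $\E D_s^2\le c$, uniformly in $s$ and $\e$. By the Cauchy--Schwarz inequality, $\E\sup_{|t-t'|\le h}|\int_t^{t'}D_sds|\le\sqrt{cTh}$. Using a finite grid of mesh $h$ and letting $h\to0$ makes the convergence uniform in $t$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LT}]
We use a map of the kind introduced in \cite{BR}. Fix $\vartheta\in C_c^\infty(\R)$ with $|\vartheta|\le2$ and $\vartheta(u)=u$ for $|u|\le1$. The map $\Theta(y)=r\,\vartheta(y/r)$, defined pointwise, is smooth on $C(K)$. It takes values in the ball of radius $2r$ and is the identity on the ball of radius $r$. Set $\tilde G=G\circ\Theta$. Then
\[
D^2\tilde G(y)(f,g)=D^2G(\Theta(y))\big(\vartheta'(y/r)f,\vartheta'(y/r)g\big)+r^{-1}\langle DG(\Theta(y)),\vartheta''(y/r)fg\rangle .
\]
Since $\|DG\|\le2r\delta$ on the ball of radius $2r$, we may take $c_1=\|\vartheta'\|_\infty^2+2\|\vartheta''\|_\infty$.
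\end{proof}

\end{document}
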